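\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\ch}{\mathop{\rm char}\nolimits}
\newcommand{\trd}{\mathop{\rm tr.deg}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\nd}{\noindent}
\newcommand{\sm}{\setminus}
\newcommand{\ep}{\epsilon}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\kx}{k[{\bf x}]}
\newcommand{\Mi}{M_{\rm in}}

\begin{document}

\title{Rings arising in Hilbert's fourteenth problem\\ under field modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
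\maketitle

\begin{abstract}
Let $M$ be an intermediate field of $K=k(x_1,\ldots ,x_n)$ over $k$, where $n\ge 3$. We study which rings have the form $M\cap \sigma (k[x_1,\ldots ,x_n])$ with $\sigma \in \Aut _kK$. For perfect $k$, we determine all of them when $K/M$ is transcendental. When $K/M$ is algebraic and not purely inseparable, every candidate occurs after one variable is adjoined, and we show that this variable cannot be omitted in general. We also characterize, for each $n\ge 3$, the algebras over a perfect field which occur in Hilbert's fourteenth problem in $n$ variables. Finally, we settle Kuroda's field modification problem over every field, including finite fields, with no additional variable.
\end{abstract}

\section{Introduction and main results}

Throughout, $k$ is a field, $\kx =k[x_1,\ldots ,x_n]$ is a polynomial ring with $n\ge 3$, and $K:=Q(\kx )$, where $Q(\cdot )$ stands for the field of fractions. We fix an intermediate field $k\subset M\subset K$, and put $R:=M\cap \kx $.

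\begin{prob}[Hilbert's fourteenth problem]\label{prob:H14}
Is $R$ a finitely generated $k$-algebra?
\end{prob}

Zariski~\cite{Zariski} proved that it is if $\trd _kR\le 2$. Counterexamples were found by Nagata~\cite{Nagata} and Roberts~\cite{Roberts}, by Kuroda~\cite{dim3} for $n=3$ in characteristic zero, and by Totaro~\cite{Totaro} over arbitrary fields for larger $n$. Following~\cite{Kuroda}, we call $M$ {\it minimal} if $Q(R)=M$. That paper posed the next problem.

\begin{prob}[Kuroda]\label{prob:FMP}
Let $M\ne K$ be minimal with $\trd _kM\ge 3$. Can one find $\sigma \in \Aut _kK$ for which $\sigma (M)$ is a minimal counterexample to Problem~$\ref{prob:H14}$?
\end{prob}

Kuroda~\cite[Thm.\ 1.3]{Kuroda} solved a stable version in characteristic zero: if $M\ne K$ is minimal, $\trd _kM\ge 2$ and $z$ is a new variable, then some element of $\Aut _kK(z)$ turns $M(z)$ into a minimal counterexample.

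Our aim is to prescribe the resulting ring. A {\it polynomial model} of a rational function field $F$ over $k$ is a polynomial ring $B$ over $k$ with $Q(B)=F$. The polynomial models of $K$ are the rings $\sigma (\kx )$ for $\sigma \in \Aut _kK$, so modifying $M$ amounts to changing the model. We say that a subring $A$ of a finitely generated field $F/k$ is {\it geometric in $F$} if $A=\Gamma (U,\OO _U)$ for a normal $k$-variety $U$ with function field $F$. It is known that $R$ is geometric in $M$ (cf.\ Nagata~\cite{Tata}, Winkelmann~\cite{Wink} and Lemma~\ref{lem:geom}). Our first theorem is a converse.

\begin{thm}\label{thm:main}
Let $k$ be perfect, and let $A$ be a subring of $M$.

\nd{\rm (i)} Assume that $K/M$ is transcendental. Then $A=M\cap B$ for some polynomial model $B$ of $K$ if and only if $A$ is geometric in $M$ and is contained in a polynomial model of $K$.

\nd{\rm (ii)} Assume only that $K/M$ is not purely inseparable. If $A$ is geometric in $M$ and is contained in a polynomial model of $K$, then $A[z]=M(z)\cap B$ for some polynomial model $B$ of $K(z)$.
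\end{thm}

Here the trivial extension counts as purely inseparable. The works of Nagata and Winkelmann describe the intersections of fields with arbitrary normal affine domains. For polynomial rings, we obtain the following description.

\begin{thm}\label{thm:rings}
Let $k$ be perfect and $n\ge 3$. A $k$-algebra $A$ is isomorphic to $L\cap \kx $ for some field $k\subset L\subset K$ if and only if $A$ is the ring of regular functions of a normal variety, $A$ embeds in a polynomial ring in finitely many variables over $k$, and $\trd _kA\le n$.
\end{thm}

One might hope to remove $z$ from Theorem~\ref{thm:main} (ii). This is impossible.

\begin{thm}\label{thm:sharp}
Let $k=\C $, $n=3$ and $M=\C (x_1,x_2,x_3^2)$. There is a ring $A\subset R$, geometric in $M$ and with $Q(A)=M$, such that $A\ne M\cap B$ for every polynomial model $B$ of $K$.
\end{thm}

We do not determine all the rings $M\cap B$ when $K/M$ is algebraic. However, we can construct enough of them to answer Problem~\ref{prob:FMP} completely.

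\begin{thm}\label{thm:FMP}
Let $k$ be any field. If $\trd _kR\ge 3$ and $K/M$ is not purely inseparable, then there is a polynomial model $B$ of $K$ such that $M\cap B$ is a non-Noetherian subring of $R$ with field of fractions $Q(R)$.
\end{thm}

Thus the answer to Problem~\ref{prob:FMP} is affirmative exactly when $K/M$ is not purely inseparable. Kuroda's stable theorem also follows, without the minimality assumption (cf.\ \S 6.1).

Our main tool is Theorem~\ref{thm:key} below. A {\it valuation} is always trivial on $k$ and has value group $\Z $. A valuation $w$ is {\it divisorial} if its ring $\OO _w$ is a localization of a finitely generated $k$-algebra. We write $B_f:=B[1/f]$, and $B_{(f)}$ for the localization at a prime ideal $fB$. Let $\Mi $ be the field of elements of $K$ that are purely inseparable over $M$, so $\Mi =M$ if $\ch k=0$. A valuation $w$ of a rational function field $F(y)$ is {\it Gaussian for $F[y]$} if there is $\zeta $ with $F[y]=F[\zeta ]$ such that $w(\sum _ia_i\zeta ^i)=\min _iw(a_i)$ for all $a_i\in F$.

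\begin{thm}\label{thm:key}
Let $k$ be any field, and assume that $K_0:=k(x_1,\ldots ,x_{n-1})$ is not contained in $\Mi $. Let $w_1,\ldots ,w_m$ be divisorial valuations of $K$ that are Gaussian for $K_0[x_n]$ and satisfy $k[x_1,\ldots ,x_{n-1}]\not\subset \OO _{w_j}$. Assume that their restrictions to $K_0$ are distinct and have residue fields separable over $k$. Then there is a polynomial model $B$ of $K$ with
$$M\cap B=R\cap \OO _{w_1}\cap \cdots \cap \OO _{w_m}.$$
\end{thm}

Section~\ref{sect:FM} proves Theorem~\ref{thm:key}, and Section~\ref{sect:rings} proves Theorems~\ref{thm:main} and~\ref{thm:rings}. Theorems~\ref{thm:FMP} and~\ref{thm:sharp} are proved in Sections~\ref{sect:ce} and~\ref{sect:obs}. Only the last of these proofs uses the minimal model program.

\section{Field modification}\label{sect:FM}

We use three standard facts about finitely generated fields over $k$.

\smallskip

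\nd (a) If $E\subset F$ and $w$ is a divisorial valuation of $F$, then $\OO _w\cap E$ is $E$ or a divisorial valuation ring. Every divisorial valuation ring of $E$ arises in this way.

\nd (b) Let a divisorial valuation ring $\OO $ of $E$ be a localization of $k[g_1,\ldots ,g_l]$. Let $\alpha ,\beta :E\to K$ be $k$-embeddings, and $w$ a valuation of $K$ with $\beta ^{-1}(\OO _w)=\OO $. If $w(\alpha (g_i)-\beta (g_i))>0$ for all $i$, then $\alpha ^{-1}(\OO _w)$ dominates $\OO $, and hence equals $\OO $. In particular, if $w$ is divisorial and $\alpha :K\to K$ is a $k$-embedding for which all $w(\alpha (x_i)/x_i-1)$ are large enough, then $\alpha ^{-1}(\OO _w)=\OO _w$.

\nd (c) If a domain $D$ is faithfully flat over a subring $C$, then $Q(C)\cap D=C$. So, by generic freeness, for any affine domains $C\subset D$ there is $0\ne b\in C$ with $Q(C)\cap D_b=C_b$.

\smallskip

The first two lemmas turn valuations into hypersurfaces by enlarging a polynomial ring. The second is a version for affine spaces of Zariski's process of blowing up the center of a valuation.

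\begin{lem}\label{lem:shrink}
Let $C=k[y_1,\ldots ,y_d]$ be a polynomial ring, $\eta \in Q(C)$, and $v_1,\ldots ,v_m$ distinct valuations of $Q(C)$. Assume that the set $J$ of those $j$ for which $\OO _{v_j}$ is a localization of $C$ is nonempty. Then there are a polynomial model $C'\supset C$ of $Q(C)$ and primes $f_j\in C'$ $(j\in J)$, with product $f$, such that

\nd{\rm (i)} $\OO _{v_j}=C'_{(f_j)}$ for $j\in J$, and $C'\not\subset \OO _{v_j}$ for $j\notin J$;

\nd{\rm (ii)} for each $N$, some $\xi \in C'_f$ satisfies $v_j(\xi -\eta )\ge N$ for all $j\in J$.
\end{lem}

\begin{proof}
Write $\OO _{v_j}=C_{(p_j)}$ for $j\in J$, and set $p:=\prod _{j\in J}p_j$. Take $g\in C$ prime to $p$ with $g\eta \in C_p$. If $d=1$, then $C'=C$ works.

Let $d\ge 2$ and $C_0:=k[y_1,\ldots ,y_{d-1}]$. After a change of variables, each $p_j\in C_0[y_d]$ has positive degree in $y_d$ and nonzero constant term $p_j(0)$. Take $0\ne e\in (p,g)\cap C_0$ divisible by $p(0)$. If $j\notin J$ and $C\subset \OO _{v_j}$, then the center of $v_j$ has height at least two, and so contains a nonzero element of $C_0$. Replacing $e$ by a multiple, we may therefore assume that $v_j(y_d/e^2)<0$ for all such $j$.

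Put $y':=y_d/e^2$ and $C':=C_0[y']$. Then $p_j=p_j(0)f_j$ with $f_j\in 1+ey'C'$. By Gauss's lemma $f_j$ is prime, and $C'_{(f_j)}=Q(C_0)[y_d]_{(p_j)}=\OO _{v_j}$. This gives (i). Now $e$ is a unit modulo $f$, and lies in $(f,g)C'$. Hence $g$ and $p(0)$ are units modulo every power of $f$, which gives (ii).
\end{proof}

\begin{lem}\label{lem:blow}
Let $C$ be a polynomial ring over $k$, and $v$ a divisorial valuation of $Q(C)$ with $C\subset \OO _v$ whose residue field is separable over $k$. Then $\OO _v$ is a localization of a polynomial model $C'\supset C$.
\end{lem}

\begin{proof}
Consider the models $C'=k[y_1,\ldots ,y_d]$ with $C\subset C'\subset \OO _v$. Let $j(C')$ be the value of the Jacobian of $y_1,\ldots ,y_d$ with respect to fixed variables of $C$. Since $\Omega _{\OO _v/k}$ is a finite $\OO _v$-module, $j(C')$ is bounded below. Choose $C'$ minimizing it. Let $\mathfrak p$ be the center of $v$ on $C'$, and $s:=\dim C'/\mathfrak p$. It suffices to show that $s=d-1$, so suppose that $s\le d-2$.

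The field $Q(C'/\mathfrak p)$ is separable over $k$. Hence we may assume that the residues $\bar y_1,\ldots ,\bar y_s$ form a separating transcendence basis. Put $F:=k(\bar y_1,\ldots ,\bar y_s)$. By adding an element of $k[y_1,\ldots ,y_s,y_d]$ to $y_{s+1}$, we can arrange that $\bar y_d\in F(\bar y_{s+1})$. For infinite $F$, this is the primitive element theorem. Let $|F|=q$ and $l:=[F(\bar y_d):F]$. For each maximal proper subfield $E\supset F$ of $F(\bar y_{s+1},\bar y_d)$, the set of $c\in F(\bar y_d)$ with $\bar y_{s+1}+c\in E$ is empty if $\bar y_d\in E$. Otherwise it has at most $q^{l/\ell }$ elements, where the prime $\ell \mid l$ is the index of $E$. Since $\sum _{\ell \mid l}q^{l/\ell }<q^l$, some $c$ avoids all these sets.

Write $\mathfrak p\cap k[y_1,\ldots ,y_{s+1}]=(f)$. By Lemma~\ref{lem:shrink}, we can enlarge $k[y_1,\ldots ,y_{s+1}]$, without changing its localization at $(f)$, so that its image contains $\bar y_d$. The Jacobian of this change is a unit of that localization, so $j(C')$ is unchanged. Subtracting a polynomial in $y_1,\ldots ,y_{s+1}$ from $y_d$, we get $v(y_d)>0$.

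By separability, $\partial f/\partial y_i\notin (f)$ for some $i\le s+1$. If $v(y_d)<v(f)$, then $f(\ldots ,y_i+y_d,\ldots )$ has value $v(y_d)$, and we replace $y_i$ by $y_i+y_d$. In either case, some $g\in k[y_1,\ldots ,y_{d-1}]$ now satisfies $0<v(g)\le v(y_d)$. Replacing $y_d$ by $y_d/g$ lowers $j(C')$, a contradiction.
\end{proof}

Enlarging a model makes some of its prime divisors disappear. The next two lemmas allow us to do this without changing the intersection with $M$. The idea of replacing a lost divisor by a conjugate one is taken from \cite[Lemma 3.1]{Kuroda}.

\begin{lem}\label{lem:twin}
Assume that $x_n\notin \Mi $, and let $S\subset \bar k$ be finite. There are $P,P'\in \bar k^n$, with last coordinates $\theta ,\theta '\notin S$, such that $k(P)=k(\theta )$, the elements $\theta $ and $\theta '$ are not conjugate over $k$, and every element of $M$ regular at $P'$ is regular at $P$. If $h\in k[x_n]$ is the minimal polynomial of $\theta $, then
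\begin{equation}\label{eq:h}
M\cap \kx _h=R.
\end{equation}
\end{lem}

\begin{proof}
Take an affine domain $C$ with $Q(C)=M$, and $0\ne g\in \kx $ such that $\kx _g$ contains $C$ and is flat over it. We may assume that $g$ vanishes wherever $x_n\in S$.

Choose $\sigma \in \Aut _M\bar K$ with $\sigma (x_n)\ne x_n$, taking $\sigma (x_n)=x_n+1$ if $x_n$ is transcendental over $M$. If $\ch k=p>0$, then $\sigma (x_n)\ne x_n^{p^j}$ for all $j\in \Z $, because an element algebraic over $M$ has a finite $\sigma $-orbit. Let $\Phi ({\bf x},T)\in \kx [T]$ be the minimal polynomial of $\sigma (x_n)$ over $K$, with denominators cleared. Then neither $x_n$ nor any $x_n^{p^j}$ is a root of $\Phi $.

There is $0\ne g_1\in \kx $ such that evaluation at any $P\in \bar k^n$ with $g_1(P)\ne 0$ extends to a homomorphism $k[{\bf x},\sigma ({\bf x}),1/g,1/\sigma (g)]\to \bar k$. Let $P'$ be the image of $\sigma ({\bf x})$. Then $\Phi (P,\theta ')=0$, and $P$ and $P'$ lie over the same prime $\mathfrak n$ of $C$. By (c), an element of $M$ regular at $P'$ belongs to $C_{\mathfrak n}$, and so is regular at $P$.

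If $k$ is infinite, take $P\in k^n$ with $g_1(P)\Phi (P,\theta )\ne 0$. If $k={\bf F}_q$, let $l$ be a large prime. It suffices to find $P\in ({\bf F}_{q^l})^n$ with $\theta \notin k$, $g_1(P)\ne 0$, and $\Phi (P,\theta ^{q^j})\ne 0$ for $|j|\le l/2$. For $j<0$, we raise the last expression to the power $q^{-j}$. Each condition is then the nonvanishing of a nonzero polynomial of degree $O(q^{l/2})$. Thus only $O(lq^{l/2}q^{l(n-1)})$ of the $q^{ln}$ points are excluded.

Finally, an element of $M\cap \kx _h$ is regular at $P'$, hence at $P$. So $h$ does not divide its denominator.
\end{proof}

\begin{lem}\label{lem:move}
Assume that $\Mi \ne K$. Let $w_1,\ldots ,w_m$ be valuations of $K$ that are positive on $x_2$ and $x_n$, and let $0\ne b\in \kx $. Then there is $\alpha \in \Aut _kK$ such that $\kx \subset \alpha (\kx )$, $M\cap \alpha (\kx _b)=R$, and
\begin{equation}\label{eq:small}
w_j(\alpha (x_i)/x_i-1)\ge w_j(x_n)\quad \text{for all }i,j.
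\end{equation}
\end{lem}

\begin{proof}
Put $z:=x_n+x_2^l\mu $, where $l$ is large and $\mu \in \{ 1,x_2^2,x_1,\ldots ,x_{n-1}\} $. These elements $z$ together generate $K$, so we can choose $\mu $ with $z\notin \Mi $. As $l$ is large, $w_j(x_2^l\mu )\ge 2w_j(x_n)$ for all $j$, and no prime factor of $b$ lies in $k[z]$. We use ${\bf x}'=(x_1,\ldots ,x_{n-1})$ and $z$ as variables.

Let $S$ consist of $0$ and of the finitely many $\theta \in \bar k$ for which some prime factor of $b$ becomes constant at $z=\theta $. If $k$ is finite, we add all $\theta $ with $|k(\theta )|\le \deg b({\bf x}',z)$. Take $P$, $P'$ and $h\in k[z]$ from Lemma~\ref{lem:twin}, and rescale $h$ so that $h(0)=1$. For $a_i\in z^Lk[z]$, define $\alpha $ by
$$\alpha (z)=z,\qquad \alpha (x_i)=(x_i-a_i)/h\quad (i<n).$$
Then $\kx \subset \alpha (\kx )\subset \kx _h$. For large $L$, (\ref{eq:small}) holds for $i<n$. It then holds for $i=n$, since $\alpha (x_n)-x_n=x_2^l\mu -\alpha (x_2^l\mu )$.

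By the Chinese remainder theorem, we may require $a_i(\theta )=x_i(P)$ and prescribe $a_i(\theta ')\in k(\theta ')$ arbitrarily. As $\theta '\notin S$, we can do this so that $\alpha (b)$ does not vanish at $P'$.

Now let $\varphi \in M\cap \alpha (\kx _b)$. It is regular at $P'$, and hence at $P$. Every point of the affine space with coordinate ring $\alpha (\kx )$ at which $z=\theta $ lies over $P$, so $\varphi $ is regular there. Each prime factor of $\alpha (b)$ vanishes at such a point, because $\theta \notin S$. Hence $\varphi \in \alpha (\kx )\subset \kx _h$, and $\varphi \in R$ by (\ref{eq:h}).
\end{proof}

\begin{lem}\label{lem:prep}
Let $l\in \{ n-1,n\} $ and assume that $k(x_1,\ldots ,x_l)\not\subset \Mi $. Let $w_1,\ldots ,w_m$ be divisorial valuations of $K$ with $k[x_1,\ldots ,x_l]\not\subset \OO _{w_j}$. After changing the model and its variables, without changing $R$, we have:

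\nd{\rm (i)} $w_j(x_1)<0<w_j(x_i)$ for all $i>1$ and all $j$;

\nd{\rm (ii)} every $\alpha \in \Aut _kK$ satisfying $(\ref{eq:small})$ preserves each $w_j$.

\nd If $l=n-1$, then $K_0=k(x_1,\ldots ,x_{n-1})$ and $K_0[x_n]$ are also unchanged.
\end{lem}

\begin{proof}
Add $x_2^{d_2}+\cdots +x_l^{d_l}$ to $x_1$, where $1\ll d_2\ll \cdots \ll d_l$. Then add a high power of the new $x_1$ to $x_2,\ldots ,x_l$. This makes $w_j(x_i)<0$ for all $j$ and all $i\le l$. After renumbering, $x_1\notin \Mi $. By Lemma~\ref{lem:twin}, some nonconstant $h\in k[x_1]$ satisfies (\ref{eq:h}).

Take $x_1$, $x_i/h^e$ $(1<i<n)$ and $x_n/h^N$ as the new variables, where $1\ll e\ll N$. They generate a ring between $\kx $ and $\kx _h$, so $R$ is unchanged, and (i) holds. Suppose that $\alpha $ satisfies (\ref{eq:small}) for the new variables. Since $w_j(x_1)<0$, we have $w_j(\alpha (h)/h-1)\ge w_j(x_n/h^N)$. Hence the old variables satisfy $w_j(\alpha (x_i)/x_i-1)\ge w_j(x_n/h^N)$. This bound tends to infinity with $N$, so (ii) follows from (b).
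\end{proof}

\nd{\it Proof of Theorem} \ref{thm:key}.
We use induction on $m$, the case $m=0$ being clear. Apply Lemma~\ref{lem:prep} with $l=n-1$, and put
$$y:=(1+x_n)/x_1,\qquad C:=k[y,x_2,\ldots ,x_{n-1}],\qquad K_1:=Q(C).$$
Then $\kx \subset C[x_1]$ and $C\subset \OO _{w_j}$. The automorphism $x_1\mapsto x_1/(1+x_n)$ fixing $x_2,\ldots ,x_n$ satisfies (\ref{eq:small}) and maps $K_0$ onto $K_1$. Hence the $w_j$ are Gaussian for $K_1[x_n]=K_1[x_1]$, and their restrictions $v_j$ to $K_1$ are distinct and have separable residue fields.

Let $(x_1-\xi _j)/\eta _j$, with $\xi _j,\eta _j\in K_1$, be an element $\zeta $ as in the definition of a Gaussian valuation for $w_j$. Put $N_j:=v_j(\eta _j)$. We may alter $\xi _j$ by any element of value at least $N_j$. So, by weak approximation, we may assume that all $\xi _j$ are equal. Apply Lemma~\ref{lem:blow} to $v_1$, and then Lemma~\ref{lem:shrink}. We obtain $C'\supset C$, a set $J\ni 1$, primes $f_j$ with product $f$, and $\xi \in C'_f$ with $v_j(\xi -\xi _j)\ge N_j$ for $j\in J$. Put
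$$\zeta :=(x_1-\xi )\prod _{j\in J}f_j^{-N_j},\qquad B_1:=C'[\zeta ].$$
Then $B_1$ is a polynomial model of $K$, $\kx \subset (B_1)_f$, and $\OO _{w_j}=(B_1)_{(f_j)}$ for $j\in J$.

Choose $b$ with $B_1\subset \kx _b$, take $\alpha $ from Lemma~\ref{lem:move}, and set $B_2:=\alpha (B_1)$. Since $\alpha $ preserves each $w_j$, we have $B_2=\alpha ((B_1)_f)\cap \bigcap _{j\in J}\OO _{w_j}$. Also, $R\subset \alpha (\kx )\subset \alpha ((B_1)_f)$ and $M\cap B_2\subset R$. Therefore
$$M\cap B_2=R\cap \bigcap _{j\in J}\OO _{w_j}.$$

For $j\notin J$, the valuation $w_j$ is Gaussian for $\alpha (K_1)[\alpha (\zeta )]$, and $\alpha (C')\not\subset \OO _{w_j}$. The restrictions to $\alpha (K_1)$ are distinct and have separable residue fields. The positive powers of $\alpha (y)$ lie in $B_2$ but not in $\alpha (\kx )$, so they do not lie in $M$. Thus $\alpha (K_1)\not\subset \Mi $, and the induction hypothesis applies to $B_2$ and the remaining valuations. \qed

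\section{Prescribed intersections}\label{sect:rings}

A ring is geometric in $F$ if and only if it has the form $A_0\cap \OO _{v_1}\cap \cdots \cap \OO _{v_m}$, where $A_0$ is a normal affine domain with $Q(A_0)=F$ and the $v_j$ are divisorial. In one direction, take an affine open subset of $U$. In the other, take a normal projective model on which the $v_j$ and the height one primes of $A_0$ are all divisors, and remove the finitely many other prime divisors. Note that $A_0$ may be replaced by $(A_0)_a$ for any $a\ne 0$, at the cost of finitely many more valuations.

\begin{lem}\label{lem:geom}
Let $A$ be geometric in $F$.

\nd{\rm (i)} For every field $k\subset E\subset F$, the ring $E\cap A$ is geometric in $E$.

\nd{\rm (ii)} If $A'\supset A$ is geometric in $F$, then $A$ is the intersection of $A'$ with finitely many divisorial valuation rings.
\end{lem}

\begin{proof}
(i) By (c), after localizing $A_0$, the ring $E\cap A_0$ is a normal affine domain with field of fractions $E$. Now use (a).

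(ii) Two affine domains with the same field of fractions have a common localization. Hence we can use the same $A_0$ for $A$ and $A'$, and then $A\subset A'\subset A_0$.
\end{proof}

The next lemma is a variant of Eakin's embedding lemma~\cite{Eakin}. In it, $n\ge 2$ is allowed.

\begin{lem}\label{lem:slice}
Let $k\subset E\subset K$ and $s:=\trd _kE$.

\nd{\rm (i)} For any total group order on $\Z ^n$, the leading exponents of the elements of $E^*$ form a group $\Lambda $ of rank $s$.

\nd{\rm (ii)} If $s<n$, then $E\subset \kx _{(x_n-\mu )}$ for some monomial $\mu $ in $x_1,\ldots ,x_{n-1}$.
\end{lem}

\begin{proof}
(i) Elements with linearly independent leading exponents are algebraically independent, so the rank is at most $s$. Polynomials of degree at most $D$ in a transcendence basis of $E$ form a space of dimension at least $D^s/s!$. They have that many distinct leading exponents, all of size $O(D)$. So the rank is at least $s$.

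(ii) Use the lexicographic order with $x_n\succ x_{n-1}\succ \cdots $. Take $t_1,\ldots ,t_s\in E$ with independent leading exponents. If $\deg _{x_{n-1}}\mu $ is large, then $x_n\mapsto \mu $ sends the leading monomials of their numerators and denominators to the leading monomials of the images. The exponents of $x_n/\mu $ for such $\mu $ span $\Q ^n$, so one of them lies outside $\Q \Lambda $. For this $\mu $, the images of the $t_i$ are algebraically independent. Hence the $(x_n-\mu )$-adic valuation is trivial on $k(t_1,\ldots ,t_s)$, and so on $E$.
\end{proof}

For a valuation $v$ of $K_0=k(x_1,\ldots ,x_{n-1})$, define
$$v^{(N)}\Bigl(\sum _ia_ix_n^i\Bigr):=\min _i(v(a_i)+iN)\qquad (a_i\in K_0).$$
This valuation is Gaussian for $K_0[x_n]$, and is divisorial if $v$ is. Let $\ep :\kx _{(x_n)}\to K_0$ be the substitution $x_n\mapsto 0$. For each fixed $a\in \kx _{(x_n)}$, we have
\begin{equation}\label{eq:limit}
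v^{(N)}(a-\ep (a))\to \infty \quad \text{as }N\to \infty .
\end{equation}

\nd{\it Proof of Theorem} \ref{thm:main}.
(i) Necessity follows from Lemma~\ref{lem:geom} (i). For sufficiency, we may assume that $A\subset R$. By Lemma~\ref{lem:geom} (ii) and induction, we may assume that $A=R\cap \OO $, where $\OO \not\supset R$ is a divisorial valuation ring of $M$.

By Lemma~\ref{lem:slice}, we can choose the variables so that $M\subset \kx _{(x_n)}$. Replacing $x_1$ by $x_1+x_n$ if necessary, we also have $K_0\not\subset \Mi $. Now $\ep $ embeds $M$ in $K_0$. By (a), there is a divisorial valuation $v$ of $K_0$ with $\OO _v\cap \ep (M)=\ep (\OO )$. Since $R\not\subset \OO $, we have $k[x_1,\ldots ,x_{n-1}]\not\subset \OO _v$. For large $N$, the valuation $w:=v^{(N)}$ satisfies $\OO _w\cap M=\OO $ by (b) and (\ref{eq:limit}). Theorem~\ref{thm:key} gives the assertion.

(ii) We may assume that $A\subset R$. By Lemma~\ref{lem:geom} and (a), $A=R\cap \bigcap _j\OO _{v_j}$ for distinct divisorial valuations $v_1,\ldots ,v_m$ of $K$ with $R\not\subset \OO _{v_j}$. Extend them to $K(z)$ by $w_j(\sum _ia_iz^i):=\min _iv_j(a_i)$. Then $M(z)\cap \kx [z]=R[z]$ and $R[z]\cap \bigcap _j\OO _{w_j}=A[z]$. Since $K\cap M(z)=M$, not every element of $K$ is purely inseparable over $M(z)$. Hence Theorem~\ref{thm:key} applies to $M(z)\subset K(z)$. \qed

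\medskip

\nd{\it Proof of Theorem} \ref{thm:rings}.
Necessity follows from Lemma~\ref{lem:geom} (i). Conversely, repeated use of Lemma~\ref{lem:slice} (ii) embeds $A$ in $\kx $. Put $M:=Q(A)$. By Lemma~\ref{lem:geom} (i), $A$ is geometric in $M$. After composing the embedding with $x_1\mapsto x_1^2+x_1$, we have $\Mi \ne K$.

Let $w$ be a divisorial valuation of $K$ with $R\not\subset \OO _w$. We construct a $k$-embedding $\gamma :K\to K$ and a polynomial model $C'$ of $K$ with
$$\gamma (M)\cap C'=\gamma (R\cap \OO _w).$$
Since $K/\gamma (M)$ is again not purely inseparable, the theorem then follows from Lemma~\ref{lem:geom} (ii), (a) and induction.

Apply Lemma~\ref{lem:prep} with $l=n$. By Lemmas~\ref{lem:blow} and~\ref{lem:shrink}, there is a model $C'\supset k[x_1^{-1},x_2,\ldots ,x_n]$ with $\OO _w=C'_{(f)}$, and there is $\xi \in C'_f$ with $w(\xi -x_1)$ as large as we wish. Adding $f^L$ or $f^L/x_1$ with $L$ large if necessary, we may assume that $\xi \notin k(x_2,\ldots ,x_n)$. Then $x_1\mapsto \xi $ defines an embedding $\iota :K\to K$ over $k(x_2,\ldots ,x_n)$, and $\iota ^{-1}(\OO _w)=\OO _w$ by (b). By (c), $\kx \subset \iota ^{-1}(C'_f)\subset \kx _b$ for some $b$.

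Take $\alpha $ from Lemma~\ref{lem:move}, and set $\gamma :=\iota \circ \alpha ^{-1}$. Then $M\cap \gamma ^{-1}(C'_f)=R$ and $\gamma ^{-1}(\OO _w)=\OO _w$. Since $C'=C'_f\cap \OO _w$, we are done. \qed

\section{Counterexamples}\label{sect:ce}

In this section, $k$ is arbitrary and $\Mi \ne K$. We follow the plan of~\cite{Kuroda}: we first make the restriction of $R$ to a hyperplane non-normal, and then modify the model once more. To cover finite fields, we use two lines that are glued incompatibly with a fibration. Obstructions of this kind appear in work of Keel~\cite{Keel} and Koll\'ar~\cite{Kollar}. For other counterexamples defined by valuations at infinity, see Mondal~\cite{Mondal}.

Name the variables of $\kx $ as $t,\zeta ,\tau =(\tau _4,\ldots ,\tau _n)$ and $\pi :=x_n$, so that $\ep $ is the substitution $\pi \mapsto 0$. Put
$$c:=t^2-t,\qquad z:=c^2\zeta ,\qquad \phi (X,Y):=X^3+XY-Y^2.$$
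Then $\phi (X,tX)=X^2(X-c)$. Let $q$ be $1$ or, in positive characteristic, a power of $\ch k$. Consider the condition

\smallskip

\nd $(\dag )$ $R\cap \ker \ep \ne \{ 0\} $ and $k[c^q,(tc)^q,z^q]\subset \ep (R)\subset k[c,tc,z,\tau ]$.

\smallskip

\nd Theorem~\ref{thm:FMP} follows from the next two propositions.

\begin{prop}\label{prop:ce}
If $(\dag )$ holds, then there is a polynomial model $B$ such that $A:=M\cap B$ is a non-Noetherian subring of $R$ with $Q(A)=Q(R)$.
\end{prop}

\begin{proof}
Replacing $t$ by $t+\pi $ if necessary, we may assume that $K_0=k(t,z,\tau )$ is not contained in $\Mi $. Put $u=u(t,z):=z^2+tz+tc$. Let $v$ be an extension to $K_0$ of the function $-2\deg _t$ on $k(u,\tau )(t)$. The equation for $z$ gives $v(z)=-3$. So $v$ is a divisorial valuation with residue field $k(u,\tau )$. The elements $t^iz^e$ with $i\ge 0$ and $e\in \{ 0,1\} $ form a $k[u,\tau ]$-basis of $k[t,z,\tau ]$, and have distinct values. Hence
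\begin{equation}\label{eq:u}
k[t,z,\tau ]\cap \OO _v=k[u,\tau ].
\end{equation}

Take $X_1,Y_1,z_1\in R$ with images $c^q,(tc)^q,z^q$ under $\ep $. Adding an element of the infinite set $R\cap \ker \ep $ to $X_1$, we may assume that $\phi (X_1,Y_1)\ne 0$. Define elements of $\kx _{(\pi )}$ by
$$t_1:=Y_1/X_1,\qquad u_1:=u(t_1,z_1),\qquad s:=X_1-c(t_1)=\phi (X_1,Y_1)/X_1^2.$$
Their images under $\ep $ are $t^q$, $u^q$ and $0$. By (\ref{eq:limit}), for large $N$ the valuation $w:=v^{(N)}$ satisfies
\begin{equation}\label{eq:values}
w(t_1)=-2q,\quad w(z_1)=-3q,\quad w(u_1)=0,\quad w(s)\ge 15q,
\end{equation}
and $w(\phi (X_1,Y_1))>0$. By Theorem~\ref{thm:key}, $A:=R\cap \OO _w$ has the form $M\cap B$. As $R$ contains a nonzero element of positive value, $Q(A)=Q(R)$.

Let $\mathfrak n$ be the maximal ideal of the localization of $\kx $ at $(\pi ,\tau )$. This local ring contains $t_1$, and $s\in \mathfrak n^{\nu }\sm \mathfrak n^{\nu +1}$ for some $\nu \ge 1$. We prove:

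\smallskip

\nd (I) $A/(A\cap \mathfrak n)=k$.

\nd (II) $A/(A\cap \mathfrak n^{\nu +1})$ has infinite dimension over $k$.

\smallskip

\nd Together, these show that the ideal $A\cap \mathfrak n$ is not finitely generated.

For (I), let $a\in A$. Then $v(\ep (a))\ge 0$. By $(\dag )$ and (\ref{eq:u}), the value of $a$ at $\pi =\tau =0$ is a polynomial $p(u)$ lying in $k[c,tc,z]$. Elements of this ring have the same restriction to $t=0$ and to $t=1$. So $p(z^2)=p(z^2+z)$. Comparing the orders of both sides minus $p(0)$ at $z=0$, we see that $p$ is constant.

For (II), let $T,Z,S$ be indeterminates of degrees $2,3,4$. For the rest of the proof, write $c=c(T)$ and $u=u(T,Z)$. Put $D:=k[c+S,T(c+S),Z]$. It contains $\phi (c+S,T(c+S))=(c+S)^2S$. For $G\in k[T,Z]$, the element $cG$ is a linear combination of products $c^i(Tc)^eZ^l$ of degree at most $\deg cG$. Hence, for each $j\ge 1$,

\smallskip

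\nd $(*)$ $S^jc^{2j+1}G$ is congruent modulo $S^{j+1}$ to an element of $D$ of no greater degree.

\smallskip

\nd Each $H\in k[T,Z]$ is uniquely $H_0+H_1Z$ with $H_0,H_1\in k[u][T]$. The top forms of the elements $u^lT^iZ^e$ with $e\le 1$ are linearly independent. So division of $H_0$ and $H_1$ by $c^{2j+1}$ gives $H=c^{2j+1}G+H'$, where $\deg (c^{2j+1}G)\le \deg H$ and
$$H'\in V_j:=\sum _{i\le 4j+2,\ e\le 1}k[u]T^iZ^e.$$

Fix $l\ge 0$, and use $(*)$ to find an element of $D$ congruent to $Sc^3u^l$ modulo $S^2$. For $j=2,3,\ldots $ in turn, subtract an element given by $(*)$ so as to bring the coefficient of $S^j$ into $V_j$. The degree never increases, so the process stops. We obtain
$$F_l\in D\cap \sum _{j\ge 1}S^jV_j,\qquad F_l\equiv Sc^3u^l\pmod{S^2}.$$
Then $a_l:=F_l(t_1,z_1,s)$ lies in $k[X_1,Y_1,z_1]\subset R$. By (\ref{eq:values}), the part coming from $S^jV_j$ has value at least $15qj-2q(4j+2)-3q\ge 0$. Thus $a_l\in A$. The residues of the $a_l/s$ modulo $\mathfrak n$ are $(c(t)^3u(t,z)^l)^q$, which are linearly independent over $k$. Therefore the $a_l$ are linearly independent modulo $\mathfrak n^{\nu +1}$.
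\end{proof}

\begin{prop}\label{prop:dag}
If $\trd _kR\ge 3$, then there is a polynomial model $B$ such that $M\cap B$ is contained in $R$, has field of fractions $Q(R)$, and satisfies $(\dag )$ for suitable variables of $B$ and a suitable $q$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:slice} (ii), we may choose the variables so that the image of $R$ modulo $(x_4,\ldots ,x_n)$ has transcendence degree three, and its image modulo $(x_2,\ldots ,x_n)$ is not $k$. Define the leading term of an element of $k[x_1,x_2,x_3]$ by taking first the least exponent of $x_3$, then the least exponent of $x_2$, and then the greatest exponent of $x_1$. By Lemma~\ref{lem:slice} (i), there are $g_1,g_2,g_3\in R$ whose images have leading terms ${\bf x}^{m_1},{\bf x}^{m_2},{\bf x}^{m_3}$, where $m_1,m_2,m_3\in \Z ^3$ are independent and ${\bf x}^{m_1}$ is a power of $x_1$.

Put $d:=|\det (m_1,m_2,m_3)|$. Let $q$ be the largest power of $\ch k$ dividing $d$, with $q=1$ if $\ch k=0$. Take integers $E>2dq$, $L>\max _i\deg g_i$, and then a large $N$. Define $\pi ,t,\zeta ,\tau $ by
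\begin{gather*}
x_1=\pi ^{-E}u_1,\quad x_2=\pi ^{LE}u_2,\quad x_3=\pi x_2^L,\quad x_i=\pi ^N\tau _i\ \ (i\ge 4),\\
u_1=1+\pi ^dX,\quad u_2=1+\pi ^dY,\quad Y=tX,\quad X=c+\pi ^d\zeta .
\end{gather*}
These equations can be solved rationally, starting with $\pi =x_3/x_2^L$. So $B_1:=k[t,\zeta ,\tau ,\pi ]$ is a polynomial model, and $\kx \subset (B_1)_{\pi }$. Let $w$ be its $\pi $-adic valuation. Our choices give
$$g_i\in {\bf x}^{m_i}(1+\pi ^E\OO _w),\qquad w(g_1)<0<w(g_2).$$
In particular, $R_1:=R\cap \OO _w$ has field of fractions $Q(R)$, and contains the nonzero element $g_2$ of residue zero. Let $\bar R_1$ be its image in the residue field $k(t,\zeta ,\tau )$.

The element $Z:=\pi ^{-d}\phi (X,Y)=X^2\zeta $ has residue $z$. The ring $k(\pi )[X,Y,\tau ]$ contains $\kx $, and has the $k(\pi )$-basis $X^iY^eZ^l\tau ^{\nu }$ with $e\le 1$. The residues of these basis elements are linearly independent over $k$. So a combination of them lies in $\OO _w$ only if all its coefficients do. Therefore $\bar R_1\subset k[c,tc,z,\tau ]$.

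For the other inclusion, let $\Sigma $ be the set of $m\in \Z ^3$ for which $R$ meets ${\bf x}^m(1+\pi ^E\OO _w)$. It is a monoid containing the $m_i$. If $m\in \Sigma $ and $w({\bf x}^m)=0$, then ${\bf x}^m$ is a Laurent monomial in $u_1,u_2$, and so has residue $1$. A truncated geometric series then shows that $-m\in \Sigma $. For any $m\in \Sigma $, some $lm+l'm_i$ with $l\ge 1$, $l'\ge 0$ and $i\in \{ 1,2\} $ has value zero. It follows that $\Sigma $ is a group, and hence contains $d\Z ^3$.

Thus $R$ contains an element $g\in \pi ^{-dq}(1+\pi ^E\OO _w)$, and elements congruent to $u_1^d$ and $u_2^d$ modulo $\pi ^E$. Since $d/q\ne 0$ in $k$, the binomial series expresses $u_i^q$ as a power series in $u_i^d-1$. So there are $U_i\in R$ with $U_i\equiv u_i^q\pmod{\pi ^E}$. Then $X_1:=g(U_1-1)$ and $Y_1:=g(U_2-1)$ are congruent to $X^q$ and $Y^q$ modulo $\pi ^{E-dq}$, and $g\phi (X_1,Y_1)\equiv Z^q\pmod{\pi ^{E-2dq}}$. Hence $\bar R_1$ contains $c^q$, $(tc)^q$ and $z^q$.

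Finally, choose $b$ with $B_1\subset \kx _b$, and take $\alpha $ from Lemma~\ref{lem:move} for $w$. As $w(x_n)\ge E$, it multiplies each of $\pi ,u_1,u_2,\tau _i$ by an element of $1+\pi ^E\OO _w$. So it fixes $X,Y,t$ modulo $\pi ^{E-d}$, and $\zeta $ modulo $\pi ^{E-2d}$. By (b), $\alpha $ preserves $w$, and it acts trivially on the residue field. Put $B:=\alpha (B_1)$. As in the proof of Theorem~\ref{thm:key}, $M\cap B=R_1$. This ring satisfies $(\dag )$ for the variables $\alpha (t),\alpha (\zeta ),\alpha (\tau ),\alpha (\pi )$.
\end{proof}

\section{An obstruction}\label{sect:obs}

Here $k=\C $, and we prove Theorem~\ref{thm:sharp}. We use the terminology of~\cite{BCHM}, and write $a(G,X,\Theta )$ for log discrepancies. For projective klt pairs with big boundary, \cite{BCHM} gives log terminal models when the log canonical divisor is pseudo-effective, their finiteness as the boundary varies in a compact set of such divisors with fixed support, and semiampleness on these models. It also allows us to extract any single divisor of log discrepancy at most one over a klt pair \cite[Cor.\ 1.4.3]{BCHM}.

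Let $f:X\to S$ be a contraction with $\dim X\le 3$. Suppose that $(X,\Theta )$ is $\varepsilon $-lc with $\varepsilon >0$, that $K_X+\Theta \sim _{\R }0$ over $S$, and that $-K_X$ is big over $S$. We need the following results.

\smallskip

\nd (F1) \cite[Thms.\ 1.2--1.4]{BirFT} Assume that $X$ is projective, $K_X+\Theta \sim _{\R }f^*L$, and $H$ is very ample on $S$ with $H^{\dim S}\le r$ and $H-L$ ample. (The conditions on $H$ are vacuous if $S$ is a point.) Then $X$ lies in a bounded family depending only on $r,\varepsilon $. The components of $\Theta $ with coefficient at least $\delta $ lie in a bounded family depending only on $r,\varepsilon ,\delta $. There is $t=t(r,\varepsilon )>0$ such that $(X,\Theta +tf^*H')$ is klt for all $H'\in |H|$.

\nd (F2) \cite[Thm.\ 1.1]{BirSing}, \cite[Cor.\ 1.8]{Chen} Assume that $\dim S\in \{ 1,2\} $, and let $s\in S$ be a closed point or a point of codimension one. Then there is an effective Cartier divisor $H\ni s$, defined near $s$, such that $(X,\Theta +\delta f^*H)$ is lc over a neighborhood of $s$. Here $\delta >0$ depends only on $\varepsilon $.

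\nd (F3) \cite[Thm.\ 1.3]{BL} Assume that $\dim X=3$ and $\dim S\ge 1$. A component of $\Theta $ with coefficient at least $\delta $ that maps to a point of $S$ is birational to $\PP ^1\times C$, where the gonality of $C$ is bounded in terms of $\delta $.

\smallskip

The proof below follows a path on the boundary of the pseudo-effective cone, as in the Sarkisov program of Hacon and McKernan~\cite{HM}. The principle that centers of large gonality force conic bundles comes from \cite{BCDP} and \cite{BLZ}.

\begin{prop}\label{prop:mult}
There is a constant $m$ with the following property. Let $Z\subset \PP ^3$ be an irreducible curve of gonality greater than $m$, and $\mathfrak m_Z$ the maximal ideal of $\OO _{\PP ^3,Z}$. Let $p_0,p_1:W\to \PP ^3$ be birational morphisms from a smooth projective threefold. Let $\GG $ be the set of prime divisors $G\subset W$ with $p_0(G)=Z$ that are not contracted by $p_1$. If $\GG \ne \emptyset $, then $\ord _G(\mathfrak m_Z)\le m$ for some $G\in \GG $.
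\end{prop}

\begin{proof}
In this proof, ``bounded'' means bounded independently of $Z,W,p_0,p_1$. We assume that $Z$ has large gonality. Recall that any curve dominating $Z$ has gonality at least that of $Z$.

We may assume that the exceptional locus of $p_0$ is a simple normal crossing divisor. Let $\Delta $ be the sum of the prime divisors with $p_0$-image $Z$ that are not in $\GG $. It is exceptional for both $p_0$ and $p_1$. Let $A_i$ be one half of a general member of $|p_i^*\OO (8)|$, and put $A_t:=(1-t)A_0+tA_1$ for $0\le t\le 1$. Let $\lambda (t)$ be the least number for which
$$D_t:=K_W+\Theta _t,\qquad \Theta _t:=\tfrac 12\Delta +\lambda (t)A_t$$
is pseudo-effective. As the $A_t$ are big, $\lambda $ is continuous. We have $\lambda (0)=\lambda (1)=1$ and $0<\lambda \le 1$. Hence $(W,\Theta _t)$ is $\frac 12$-lc, $\Theta _t$ is big, and $D_t$ is not big.

For $G\in \GG $, let $\sigma _G(t)+1$ be the log discrepancy of $G$ on a weak log canonical model of $(W,\Theta _t)$. It does not depend on the model. Finitely many log terminal models suffice for all $t$, and each is a weak log canonical model on a closed set of $t$. So $\sigma _G\ge 0$ is continuous. For $i=0,1$, the morphism $p_i$ is a log terminal model of $(W,\Theta _i)$. Thus $\sigma _G(0)>0$ and $\sigma _G(1)=0$.

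Let $t^*>0$ be the least $t$ at which some $\sigma _G$ vanishes, and fix such a $G$. Choose $X$ which is a log terminal model for a sequence of values $t<t^*$ tending to $t^*$. Then $W\dashrightarrow X$ contracts every member of $\GG $, and $X$ is a weak log canonical model at $t^*$. Let $\Theta $ be the image of $\Theta _{t^*}$. The pair $(X,\Theta )$ is $\frac 12$-lc, and $a(G,X,\Theta )=1$. The semiample divisor $K_X+\Theta $ defines a contraction $f:X\to S$ with $\dim S\le 2$, and $-K_X$ is big over $S$. The center of $G$ on $X$ has dimension at most one, so there are four cases. We show that in the first three the gonality of $Z$ is bounded.

{\it Case 1: $S$ is a point.} By (F1), $X$ has a very ample divisor $H$ of bounded degree, and some member of $|lH|$ with $l$ bounded contains the center of $G$. Indeed, this is clear if the center is a point or lies in the singular locus of $X$. Otherwise the center is a curve $C$ along which $\Theta $ has multiplicity at least $1$, since $a(G,X,\Theta )=1$. We bound $H\cdot C$ as follows. Let $T\in |H|$ be general. Then $(T,\Theta |_T)$ is $\frac 12$-lc and $K_T+\Theta |_T\sim _{\R }H|_T$. Over each of the $H\cdot C$ points of $T\cap C$, the point blow-up gives a divisor of log discrepancy at most $1$. Their simultaneous blow-up is a crepant model of $(T,\Theta |_T)$. It is bounded by (F1), applied over $T$ with the divisor $2H|_T$. So its Picard number, and hence $H\cdot C$, is bounded.

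Replace $H$ by such a member of $|lH|$. Apply (F1) to the identity map of $X$. It gives a fixed $0<\delta <1$ for which $(X,\Theta +\delta H)$ is $\frac 14$-lc. On the extraction $X^+\to X$ of $G$, the crepant boundary contains $G$ with coefficient at least $\delta $. By (F1) for $X^+\to X$, the surface $G$ is bounded. Hence the irregularity of its resolution, and so the genus of $Z$, is bounded.

{\it Case 2: $\dim S\ge 1$ and $G$ maps to a point $s$.} Take $H$ and $\delta $ from (F2). Over a neighborhood of $s$, the pair $(X,\Theta +\frac{\delta }{2}f^*H)$ is $\frac 14$-lc, and $G$ has log discrepancy at most $1-\delta /2$. Extract $G$ and apply (F3). The resulting curve $C$ has bounded gonality and dominates $Z$.

{\it Case 3: $\dim S=1$ and $G$ dominates $S$.} Here $S\simeq \PP ^1$. Let $X^+\to X$ extract $G$. Its crepant boundary is the image of $\Theta _{t^*}$, and so is big. By (F1), a general fiber of $X^+\to S$ has bounded Picard number. It meets $G$ in exceptional curves over a klt surface. These are rational, and their number is bounded. By Stein factorization, $G$ is birationally ruled over a cover of $\PP ^1$ of bounded degree. This cover dominates $Z$.

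{\it Case 4: $\dim S=2$ and $G$ maps onto a curve $\Gamma $.} Here $S$ is a rational surface, and a general fiber of $f$ is a $\PP ^1$ on which $\Theta $ has degree two. Let $W'$ be a smooth projective model dominating $W$ and $X$, whose exceptional locus over the target of $p_0$ has simple normal crossings. Let $\mathcal E$ be the set of prime divisors of $W'$ with image $Z$.

No $E\in \mathcal E$ dominates $S$. Otherwise $E$ is a divisor on $X$, hence on $W$, and so is a component of $\Delta $. Its coefficient in $\Theta $ is $\frac 12$, so it has degree at most four over $S$. Thus there is a dominant rational map $E\dashrightarrow \PP ^2$ of degree at most four. The preimage of a general line dominates $Z$, contradicting the large gonality of $Z$.

Suppose that $E\in \mathcal E$ maps onto $\Gamma $. The general fibers of $E\to \Gamma $ lie in degenerations of $\PP ^1$, so they consist of rational curves. As $E$ is smooth, so do all the fibers. Hence each curve in $E$ that dominates $Z$ also dominates $\Gamma $. The fiber of $W'$ over the generic point of $Z$ is connected. Starting from $G$, we conclude that this whole fiber maps to the generic point of $\Gamma $. So, by properness and normality, $\OO _{\PP ^3,Z}$ dominates $\OO _{S,\Gamma }$. Now (F2) at the generic point of $\Gamma $ gives
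$$\ord _G(\mathfrak m_Z)\le \ord _G(f^*H)\le a(G,X,\Theta )/\delta =1/\delta .$$
This proves the proposition.
\end{proof}

\nd{\it Proof of Theorem} \ref{thm:sharp}.
Take $m$ from Proposition~\ref{prop:mult}, an integer $a>m$, and an even integer $d>m+3$. Let $Z$ be the curve defined by $g:=x_1^d+x_2^d+x_3^d$ in the plane at infinity of $\PP ^3$. It has gonality $d-1$. The ideal $\mathfrak m_Z$ is generated by $t:=1/x_1$ and $s:=g/x_1^d$. Put
$$F:=g^a+x_1^{ad-a-1}=(s^a+t^{a+1})/t^{ad}\in R.$$
Let $v$ be a valuation with center $Z$ and $v(F)\ge 0$. Then $v(s^a+t^{a+1})>v(t^{a+1})$, so $av(s)=(a+1)v(t)$. Hence
\begin{equation}\label{eq:mult}
v(\mathfrak m_Z)\ge a>m.
\end{equation}
Blowing up repeatedly along the branch $s^a+t^{a+1}=0$, we find a divisorial valuation $w$ with center $Z$ and $w(F)>0$. Then $A:=R\cap \OO _w$ is geometric in $M$, $Q(A)=M$, and $x_1\notin A$.

Every defining family of a Krull domain contains its localizations at all height one primes, and these define the domain \cite[Thm.\ 12.3]{Matsumura}. Since $A\ne R$, the ring $\OO _w\cap M$ is such a localization of $A$. Suppose that $A=M\cap B$ for a polynomial model $B$. Then some prime of $B$ defines an extension of $\OO _w\cap M$. This extension is $w$ or its conjugate under $x_3\mapsto -x_3$, and so has center $Z$.

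Apply Proposition~\ref{prop:mult} to a common resolution of the projective spaces that compactify $\kx $ and $B$. We get a prime divisor $G$ on the second space with center $Z$ and $\ord _G(\mathfrak m_Z)\le m$. It is not the plane at infinity, since it dominates the non-rational curve $Z$. As $F\in B$, we have $\ord _G(F)\ge 0$. This contradicts (\ref{eq:mult}). \qed

\section{Examples and remarks}

\nd{\bf 6.1.}
Suppose that $K/M$ is purely inseparable. For any model $B=k[y_1,\ldots ,y_n]$, the ring $M\cap B$ contains $k[y_1^q,\ldots ,y_n^q]$ for some $q\ge 1$, and so is finitely generated. Together with Zariski's theorem and Theorem~\ref{thm:FMP}, this gives a criterion valid for every $k$ and every $M$. Some $\sigma (M)$ is a counterexample to Problem~\ref{prob:H14} if and only if $K/M$ is not purely inseparable and $\trd _k(M\cap B)\ge 3$ for some polynomial model $B$.

Write $M=k(f_1/f_0,\ldots ,f_l/f_0)$ with $f_i\in \kx $. The ring $M(z)\cap \kx [z/f_0]$ contains $z$ and the $zf_i/f_0$, so its field of fractions is $M(z)$. Hence the conclusion of \cite[Thm.\ 1.3]{Kuroda} holds over any field whenever $\trd _kM\ge 2$ and $K/M$ is not purely inseparable.

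\smallskip

\nd{\bf 6.2.}
Let $G\ne 1$ be a finite subgroup of $\Aut _k\kx $. By Theorem~\ref{thm:FMP}, some conjugate of $G$ in $\Aut _kK$ has an invariant field which is a minimal counterexample. For instance, the group generated by the transposition of $x_1$ and $x_2$ gives a minimal counterexample of index two in ${\bf F}_2(x_1,x_2,x_3)$.

\smallskip

\nd{\bf 6.3.}
The assumption that $k$ is perfect cannot be dropped from Theorems~\ref{thm:main} and~\ref{thm:rings}. Let $\ch k=p$, and suppose that $k':=k(a^{1/p},b^{1/p})$ has degree $p^2$ over $k$, where $a,b\in k$. Let $w$ be the order valuation at the maximal ideal $(1/x_1,x_2^p-a,x_3^p-b)$ of $k[1/x_1,x_2,x_3]$, and put $A:=k[x_1,x_2,x_3]\cap \OO _w$. As in the proof of Theorem~\ref{thm:sharp}, $\OO _w$ is the localization of $A$ at a height one prime.

Suppose that $A$ or $A[z]$ is the intersection of a field with a polynomial ring $B$. Then $k'\subset F:=Q(B/fB)$ for some prime $f$, and so $F\otimes _kk'\simeq F[X,Y]/(X^p,Y^p)$. But $F\otimes _kk'$ is also the local ring of a hypersurface over $k'$ at its generic point, and so has a principal maximal ideal. This is a contradiction.

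\end{document}
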